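\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A sharp Kahn--Kalai theorem for thresholds near one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for fixed $0<q<1$, how close to $1$ the threshold of an increasing family can be when its fractional expectation threshold is at most $q$ and its minimal members have size at most $\ell$. The extremal gap is $\ell^{-1/\lceil 1/q\rceil-o(1)}$, so a coupon collector is asymptotically the worst case. The same argument gives the Kahn--Kalai bound with the optimal constant, $-\log(1-p_c)\le(1+o(1))\,q\log\ell$, whenever $q\gg\log\log\ell/\log\ell$. The proof uses an entropy decomposition of spread measures in place of minimal fragments.
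\end{abstract}

\maketitle

\section{Introduction}

Two comparisons govern thresholds of increasing families. The expectation threshold and its fractional version agree up to a constant. This is the conjecture of Talagrand \cite{Tal} studied by Dubroff, Kahn and Park \cite{DKP} and since proved in \cite{OAI}. Either one gives the true threshold to within a logarithmic factor \cite{FKNP,PP}, as predicted by Kahn and Kalai \cite{KK}. The standard example requiring the logarithm is coupon collecting. Here we show that, for thresholds near $1$, no family is asymptotically worse than this example (Theorem~\ref{main}). We begin with definitions.

Let $V$ be a set of size $n$. Write $Y_p$ for the random set that contains each element of $V$ independently with probability $p$, and $\mu_p$ for its law. Throughout, $\cF\sub 2^V$ is increasing and is neither empty nor all of $2^V$, and logarithms are natural. The \emph{threshold} $p_c(\cF)$ is the $p$ with $\mu_p(\cF)=1/2$, and $\ell(\cF)$ is the largest size of a minimal member. A \emph{fractional cover} of $\cF$ is a $\lambda:2^V\to[0,\infty)$ with $\sum_{T\sub S}\lambda_T\ge1$ for all $S\in\cF$; its \emph{cost} at $p$ is $\sum_T\lambda_Tp^{|T|}$. The \emph{fractional expectation threshold} $q_f(\cF)$ is the largest $p$ at which some fractional cover costs at most $1/2$. Allowing only $\{0,1\}$-valued $\lambda$ gives the \emph{expectation threshold} $q(\cF)$.

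Frankston, Kahn, Narayanan and Park \cite{FKNP}, building on \cite{ALWZ}, proved that $p_c(\cF)\le Kq_f(\cF)\log\ell$ when $\max\{2,\ell(\cF)\}\le\ell$, with $K$ universal. Park and Pham \cite{PP} replaced $q_f$ by $q$. On substituting many parallel copies for each element, the first result takes a form that is meaningful at every density:
\begin{equation}\label{known}
-\log(1-p_c(\cF))\le Kq_f(\cF)\log\ell .
\end{equation}
For the coupon collector, divide $V$ into $\ell$ blocks of size $k$ and let $\cF$ consist of the sets meeting every block. Averaging the covering constraints over the transversals shows that $q_f(\cF)\le1/k$, while
\begin{equation}\label{coupon}
1-p_c(\cF)=(1-2^{-1/\ell})^{1/k}\le\ell^{-1/k}.
\end{equation}
This suggests the following sharp form of \eqref{known}.

\begin{conj}\label{conj}
If $\ell(\cF)\le\ell$, then $-\log(1-p_c(\cF))\le(1+o(1))\,q_f(\cF)\log\ell$ as $\ell\to\infty$.
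\end{conj}

We prove this for $q_f(\cF)\gg\log\log\ell/\log\ell$. When $q_f$ is a constant we prove more.

\begin{thm}\label{main}
For every $\eps\in(0,1)$ there is a $C$ with the following property. If $k\ge2$ and $\ell\ge3$ are integers, $\ell(\cF)\le\ell$, and $q_f(\cF)<(1-\eps)/(k-1)$, then
\[
1-p_c(\cF)\ \ge\ \ell^{-1/k}\,\exp\Big(-C\sqrt{(\log\ell)/k}\,\Big)\,(\log\ell)^{-C}.
\]
If $n\le\exp(\exp(\ell^{1/k}))$, then the hypothesis on $q_f(\cF)$ may be weakened to $q(\cF)<(1-\eps)/(k-1)$.
\end{thm}

\begin{cor}\label{cor}
Let $\delta(q,\ell)$ be the infimum of $1-p_c(\cF)$ over all $\cF$ with $q_f(\cF)\le q$ and $\ell(\cF)\le\ell$. As $\ell\to\infty$,
\[
\delta(q,\ell)=
\begin{cases}
\ell^{-1/\lceil1/q\rceil-o(1)}&\text{if $q\in(0,1)$ is fixed},\\
\ell^{-(1+o(1))q}&\text{if $q\to0$ and $q\log\ell/\log\log\ell\to\infty$}.
\end{cases}
\]
\end{cor}

\noindent
The upper bounds are \eqref{coupon} with $k=\lceil1/q\rceil$. The lower bounds are Theorem~\ref{main} with $k=\lceil(1-\eps)/q\rceil$ and $\eps$ small.

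Thus for fixed $q$ the exponent is a step function. For instance, $q_f(\cF)\le0.99$ already guarantees that some member survives a random deletion at rate $\ell^{-1/2-o(1)}$. For such $q_f$ neither \eqref{known} nor the thinning theorem of Fang and Wang \cite{FW} (based on Li's method \cite{Li}) improves on the order $1/\ell$ that a single member provides. As far as we know, the correct exponent had not been found for any fixed $q<1$.

Our result falls short of Conjecture~\ref{conj}. For $q_f(\cF)=O(\log\log\ell/\log\ell)$ it adds nothing to \eqref{known}, and this range includes the usual applications to sparse random graphs.

\medskip

The proof has three ingredients, which we state now and prove in Section~\ref{lemmas}. Call a random set $S$ (or its law) \emph{$(q,D)$-spread} if $\pr(T\sub S)\le Dq^{|T|}$ for all $T$, and \emph{$q$-spread} if this holds with $D=1$. In an expression such as $Y_p\sm S$, the two sets are independent. Write $\hat x=x/(1-x)$, and $\KL$ for relative entropy.

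The first lemma is Holley's domination criterion \cite{Hol} with exceptions allowed. Its proof uses the generator form of Stein's method \cite{Bar}.

\begin{lem}\label{holley}
Let $Z\sub V$ have law $\rho$, and let $0<x<1$. Put $N(z)=|\{v\notin z:\rho(z\cup\{v\})<\hat x\rho(z)\}|$. Then for every decreasing $\cD\sub2^V$,
\[
\pr(Y_x\in\cD)\ge\pr(Z\in\cD)-x\,\E N(Z).
\]
\end{lem}

The second says that, once a small core of a spread set is revealed, a sparse sample of the complement carries little information about \emph{any} event, however unlikely. Related decompositions appear in Austin's work \cite{Aus}, and inequalities like (b) in the theory of entropic independence \cite{AJKPV}.

\begin{lem}\label{decomp}
Let $0<t\le1/2$, $c>0$ and $0<q<q_1<1$. For a law $\sigma$ on $2^V$, let $\sigma^*$ be the law of $Y_t\sm S$ with $S\sim\sigma$. Every $(q,D)$-spread law $\nu$ is a finite mixture $\sum_j\alpha_j\pi_j$, where each member of the support of $\pi_j$ contains a fixed set $K_j$, and
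\begin{enumerate}
\item[(a)] $\pi_j(w\in S)\le q_1$ for all $w\notin K_j$;
\item[(b)] $\KL(\sigma^*\|\pi_j^*)\le c\KL(\sigma\|\pi_j)$ for all $\sigma\ll\pi_j$;
\item[(c)] $\sum_j\alpha_j|K_j|\le\big(2tc^{-1}\E_\nu|S|+\log D\big)/\log(q_1/q)$.
\end{enumerate}
\end{lem}

The third says that a spread set of bounded density is hidden by slightly denser noise. It rests on a hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM}, of which we prove the case we need.

\begin{lem}\label{hide}
Let $h\ge2$, $0<y\le s$ and $10^4h^3s\le t\le1/2$. Suppose $Z$ is $s$-spread and its law is pointwise at most $e^h\mu_y$. Form $Z'$ by adding each element to $Z$ independently with probability $(t-y)/(1-y)$. Then the law of $Z'$ is within total variation distance $1/10$ of $\mu_t$.
\end{lem}

Here is the plan. Plant a spread member $S$ and delete $Y_y\sm S$, which leaves $S$ intact. Suppose no element had large posterior probability of lying in $S$, given the deleted set. Then Lemma~\ref{holley} would let us forget the planting, at a small cost in $y$. We show that once the core is revealed, a large posterior probability requires a coincidence among $k-1$ deleted elements. So $S$ can be traded for its core, and we repeat. Planted models were used for the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}, and control of marginals under random deletion goes back to Johansson, Kahn and Vu \cite{JKV}.

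\section{Proof of Theorem~\ref{main}}

Put $L=\log\ell$. We may assume that $\ell$ is large in terms of $\eps$ and that $k\le L$. Indeed, increasing $\ell$ to a constant and decreasing $k$ to $\lfloor L\rfloor$ preserve the hypotheses, and affect the conclusion only through $C$. Set
\[
q=\frac{1-\eps}{k-1},\qquad q_1=\frac{1-2\eps/3}{k-1},\qquad q_2=\frac{1-\eps/3}{k-1},\qquad D=\exp(2L\ell^{1/k}).
\]

\begin{obs}\label{dual}
Some $(q,D)$-spread law is supported on the minimal members of $\cF$.
\end{obs}

\begin{proof}
Let $\lambda$ be a fractional cover of least cost $\tau$ at $q$. By linear programming duality, the minimal members carry a $(q,1/\tau)$-spread law. If $q_f(\cF)<q$, then $\tau>1/2$ and we are done.

Under the alternative hypothesis, let $b=\ell\log(n+1)+2$ and select each $T$ independently with probability $\min\{1,b\lambda_T\}$. There are at most $(n+1)^\ell$ minimal members, and each fails to contain a selected set with probability at most $e^{-b}$. So with positive probability we get a $\{0,1\}$-valued cover of cost at most $2b\tau$. As $q(\cF)<q$, this gives $1/\tau<4b\le D$.
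\end{proof}

The remaining parameters are
\[
a=\sqrt{L/k},\qquad c=L^{-4},\qquad t=L^{-5}e^{-a},\qquad s=L^{-7}t,\qquad \theta=12q_2/\eps,\qquad m=\lceil L/a\rceil .
\]
Let $y_0=L^{-2}\ell^{-1/k}s$, and define $y_1,\dots,y_m$ by $\hat y_{i+1}=\hat y_i/(1+\theta)$. We have $a\ge1$, $m\le2ka\le2L$ and $\theta\le24/(\eps k)$. Hence
\begin{equation}\label{ym}
y_0\ge y_i\ge\tfrac12L^{-14}\ell^{-1/k}e^{-(1+48/\eps)a},\qquad\text{and so}\qquad k\log(1/y_i)\le L^2 .
\end{equation}
Let $\cD=\{Y:V\sm Y\in\cF\}$, a decreasing family. By \eqref{ym}, it suffices to show that $\pr(Y_{y_m}\in\cD)>1/2$. The main step is the following.

\begin{claim}\label{step}
Let $0\le i<m$, and let $S$ be $(q,D)$-spread with $|S|\le\ell$. There is a $(q,D)$-spread $K$ with $|K|\le\ell$ such that
\[
\E|K|\le e^{-a}\E|S|+4\eps^{-1}\log D\qquad\text{and}\qquad
\pr(Y_{y_{i+1}}\sm K\in\cD)\ge\pr(Y_{y_i}\sm S\in\cD)-L^{-2}.
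\]
\end{claim}

To deduce the theorem, start with $S$ as in Observation~\ref{dual}, for which $Y_{y_0}\sm S$ always lies in $\cD$. Applying the claim $m$ times gives a $K$ with $\E|K|\le1+7\eps^{-1}\log D$ and $\pr(Y_{y_m}\sm K\in\cD)\ge1-2/L$. Also
\[
\pr(Y_{y_m}\cap K\ne\emptyset)\le y_0\E|K|\le L^{-14}(1+14L/\eps).
\]
So $\pr(Y_{y_m}\in\cD)>1/2$, as required.

\begin{proof}[Proof of Claim~\ref{step}]
Apply Lemma~\ref{decomp} to the law of $S$, and let $K=K_j$ with probability $\alpha_j$. Since $K$ can be coupled to lie inside $S$, it is $(q,D)$-spread and has size at most $\ell$. The bound on $\E|K|$ follows from (c) and $\log(q_1/q)\ge\eps/4$.

It is enough to prove the last inequality for each $j$ separately. Fix $j$, replace $V$ by $V\sm K_j$, and let $S$ be the rest of a sample from $\pi_j$. Call its law $\pi$. Then $\pi$ satisfies (b), and $\pi(w\in S)\le q_1$ for every $w$. With $y=y_i$, we must show
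\begin{equation}\label{goal}
\pr(Y_{y_{i+1}}\in\cD)\ge\pr(Y_y\sm S\in\cD)-L^{-2}.
\end{equation}

Couple $Y_y\sub Y_t$ coordinatewise, independently of $S$, and put
\[
Z=Y_y\sm S,\quad Z'=Y_t\sm S,\quad M_w(z)=\pr(w\in S\mid Z=z),\quad M'_w(z)=\pr(w\in S\mid Z'=z).
\]
Given $Z'$, the set $Z$ is a random thinning of $Z'$, independent of $S$. So $M'_w(Z')=\pr(w\in S\mid Z,Z')$. Define
\[
H_u=\{z:M_u(z)>\theta(1-M_u(z))\},\qquad G_u=\{z:M'_u(z)\le\tfrac\theta4(1-M'_u(z))\}.
\]
For $u\notin z$ we have $\pr(Z=z\cup\{u\})=\hat y\,(1-M_u(z))\pr(Z=z)$. Thus, when Lemma~\ref{holley} is applied with $x=y_{i+1}$, the elements counted by $N(Z)$ are the $u$ with $Z\in H_u$. So \eqref{goal} will follow from
\begin{equation}\label{heavy}
y\sum_u\pr(Z\in H_u)\le L^{-2}.
\end{equation}

\medskip\noindent\emph{Almost every $S$ is regular.}
Let $\gamma=1/(10k)$. Call a set $S_0$ in the support of $\pi$ \emph{regular} if
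\[
\pr(M'_w(Z')>q_2\mid S=S_0)\le\gamma\qquad\text{for every }w\in V.
\]
We show that
\begin{equation}\label{regular}
\pr(S\text{ is not regular})\le\ell^{-3}.
\end{equation}
Let $p_w=\pr(M'_w(Z')>q_2)$. Apply (b) to $\pi$ conditioned on $\{w\in S\}$ and on $\{w\notin S\}$, and average. This bounds the mutual information of $\one_{w\in S}$ and $Z'$ by $c\log2$. By Pinsker's inequality, that information is at least $2(q_2-q_1)^2p_w$. Hence $p_w\le5ck^2/\eps^2\le\gamma/e^2$. Markov's inequality also gives $p_w\le2k\,\pi(w\in S)$, so $\sum_wp_w\le2k\ell$.

Let $\cI_w$ be the family of $S_0$ for which regularity fails at $w$. If it is nonempty, let $\sigma=\pi(\cdot\mid\cI_w)$. The event $\{M'_w>q_2\}$ has probability $p_w$ under $\pi^*$, and some probability $\beta>\gamma$ under $\sigma^*$. By (b) and the data processing inequality,
\[
c\log\frac1{\pi(\cI_w)}\ge\KL(\sigma^*\|\pi^*)\ge\beta\log\frac{\beta}{ep_w}\ge\gamma\log\frac{\gamma}{ep_w}.
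\]
Therefore $\pi(\cI_w)\le(ep_w/\gamma)^{\gamma/c}\le(ep_w/\gamma)e^{1-\gamma/c}$. Since $\gamma/c\ge L^3/10$, summing over $w$ gives \eqref{regular}.

\medskip\noindent\emph{A large posterior at density $y$ usually disappears at density $t$.}
Put $\eta=(y/s)^{k-1}$. We show that for every regular $S_0$ and every $u$,
\begin{equation}\label{wash}
\pr(Z\in H_u\mid S=S_0)>10\eta\quad\Longrightarrow\quad\pr(Z'\in G_u\mid Z\in H_u,\ S=S_0)\ge\tfrac12 .
\end{equation}
Given $S=S_0$, the law of $Z$ is $\mu_y$ on $V\sm S_0$; for now $\mu_y$ refers to this ground set. We split $H_u$ into spread pieces, as in the spread approximation method \cite{KZ}. Start with $\cA=H_u\cap2^{V\sm S_0}$, and write $\cA_B=\{z\in\cA:z\supseteq B\}$. While $\mu_y(\cA)>\eta$, choose $B$ maximizing $\mu_y(\cA_B)s^{-|B|}$, declare $\cA_B$ a \emph{piece}, and remove it from $\cA$. Under the hypothesis of \eqref{wash}, the pieces account for at least $9/10$ of the measure of $H_u$.

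Consider one piece. Comparing $B$ with $\emptyset$ gives
\[
\eta<\mu_y(\cA)\le\mu_y(\cA_B)s^{-|B|}\le(y/s)^{|B|},
\]
so $|B|\le k-2$. Condition on $Z\in\cA_B$. By maximality, $Z\sm B$ is $s$-spread. Its density with respect to $\mu_y$ on $V\sm(S_0\cup B)$ is at most $y^{|B|}/\mu_y(\cA_B)\le1/\eta\le e^{L^2}$, by \eqref{ym}. Lemma~\ref{hide} with $h=L^2$ now shows that $Z'$ is within total variation distance $1/10$ of $Z^0\cup B$, where $Z^0$ is distributed as $Y_t\sm S_0$.

By regularity, with probability at least $1-(k-1)\gamma\ge9/10$ we have $M'_w(Z^0)\le q_2$ for all $w\in B\cup\{u\}$. By Bayes' rule, the posterior law of $S$ given $Z'=z\cup B$ is the posterior given $Z'=z$, conditioned on $S\cap B=\emptyset$. So on this event
\[
\frac{M'_u(Z^0\cup B)}{1-M'_u(Z^0\cup B)}\le\frac{M'_u(Z^0)}{1-\sum_{w\in B\cup\{u\}}M'_w(Z^0)}\le\frac{q_2}{1-(k-1)q_2}=\frac\theta4 .
\]
Thus $Z'\in G_u$ with probability at least $8/10$ on each piece, and \eqref{wash} follows.

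\medskip\noindent\emph{Proof of \eqref{heavy}.}
Let $P_u=\pr(u\in S,\ Z\in H_u)$. By the definition of $G_u$ and then that of $H_u$,
\[
\pr(u\in S,\ Z\in H_u,\ Z'\in G_u)\le\tfrac\theta4\,\pr(u\notin S,\ Z\in H_u)\le\tfrac14P_u .
\]
Together with \eqref{wash}, this gives
\[
P_u\le10\eta\,\pi(u\in S)+\pr(u\in S,\ S\text{ is not regular})+\tfrac12P_u .
\]
Summing and using \eqref{regular}, we get $\sum_uP_u\le20\eta\ell+2\ell^{-2}$. Finally, $\pr(Z\in H_u)\le(1+1/\theta)P_u\le kP_u$, and $y\eta\le(y/s)^k\le L^{-4}/\ell$. So the left side of \eqref{heavy} is at most $L(20L^{-4}+2\ell^{-2})\le L^{-2}$.
\end{proof}

\section{Proofs of the lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{holley}]
Consider the Markov chain that resamples each coordinate from $\mu_x$ at rate $1$. Let $(P_\tau)$ be its semigroup and $\mathcal L$ its generator. The function $g=\int_0^\infty(P_\tau\one_\cD-\mu_x(\cD))\,d\tau$ satisfies $\mathcal Lg=\mu_x(\cD)-\one_\cD$.

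For $v\notin z$, put $d_v(z)=g(z)-g(z\cup\{v\})$. Run the chain from $z$ and from $z\cup\{v\}$ with the same updates. The first copy stays inside the second, and they agree once $v$ has been resampled. As $\cD$ is decreasing, $0\le d_v(z)\le1$. Hence
\[
\pr(Z\in\cD)-\mu_x(\cD)=-\E\mathcal Lg(Z)=\sum_z\sum_{v\notin z}d_v(z)\big[x\rho(z)-(1-x)\rho(z\cup\{v\})\big]\le x\,\E N(Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decomp}]
Consider pairs $(\pi,K)$ with $\pi\ll\nu$ and $\pi(K\sub S)=1$, and define
\[
\Psi(\pi,K)=c^{-1}\KL(\pi^*\|\mu_t)-\KL(\pi\|\nu)+|K|\log(1/q_1).
\]
Among finite mixtures of such pairs with $\sum_j\alpha_j\pi_j=\nu$ and all $\alpha_j>0$, choose one maximizing $\sum_j\alpha_j\Psi(\pi_j,K_j)$. The maximum exists because the points $(\pi,\Psi(\pi,K))$ form a compact subset of a Euclidean space, whose convex hull is therefore compact.

Fix a component $(\pi,K)$. Let $\sigma\ll\pi$, and let $K'\supseteq K$ satisfy $\sigma(K'\sub S)=1$. For small $\xi>0$ write $\pi=\xi\sigma+(1-\xi)\pi_\xi$, and replace $(\pi,K)$ by the corresponding mixture of $(\sigma,K')$ and $(\pi_\xi,K)$. We have
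\begin{align*}
\xi\KL(\sigma\|\nu)+(1-\xi)\KL(\pi_\xi\|\nu)-\KL(\pi\|\nu)&=\xi\KL(\sigma\|\pi)+(1-\xi)\KL(\pi_\xi\|\pi)\\
&=\xi\KL(\sigma\|\pi)+O(\xi^2),
\end{align*}
and likewise for the starred measures, with $\mu_t$ in place of $\nu$. So maximality gives
\[
c^{-1}\KL(\sigma^*\|\pi^*)+|K'\sm K|\log(1/q_1)\le\KL(\sigma\|\pi).
\]
Taking $K'=K$ proves (b). Taking $\sigma=\pi(\cdot\mid w\in S)$ and $K'=K\cup\{w\}$ proves (a).

For (c), note that the maximum is at least $\Psi(\nu,\emptyset)\ge0$. On the other hand, convexity gives
\[
\KL(\pi_j^*\|\mu_t)\le\E_{\pi_j}|S|\log\frac1{1-t}\le2t\,\E_{\pi_j}|S|,
\]
and spreadness gives $\KL(\pi_j\|\nu)\ge-\log\nu(K_j\sub S)\ge|K_j|\log(1/q)-\log D$. Thus
\[
0\le2tc^{-1}\E_\nu|S|+\log D-\log(q_1/q)\sum_j\alpha_j|K_j|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hide}]
Let $\tau=\sqrt{y(1-y)}$, $\chi_v(z)=(\one_{v\in z}-y)/\tau$ and $\chi_T=\prod_{v\in T}\chi_v$. Norms are taken under $\mu_y$. Fix an even integer $r\in[h,2h]$. For $f=\sum_{|T|=d}f_T\chi_T$, put $D_Af=\sum_{T\supseteq A}f_T\chi_{T\sm A}$. The inequality we need from \cite{KLLM} is
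\begin{equation}\label{hyper}
\|f\|_r^r\le r^{3dr/2}\sum_A\tau^{(2-r)|A|}\|D_Af\|_2^r .
\end{equation}
To prove it, note that $\E|\chi_v|^j\le\tau^{2-j}$ for $2\le j\le r$. In this range, for real $\alpha,\beta$, the weighted AM--GM inequality gives
\[
r^j|\alpha|^{r-j}|\beta|^j\tau^{2-j}\le r^2\alpha^{r-2}\beta^2+\tau^{2-r}(r\beta)^r .
\]
Since $\E\chi_v=0$ and $\binom rj\le r^j/j!$, it follows that for a uniformly random sign $\omega$,
\[
\E(\alpha+\beta\chi_v)^r\le\alpha^r+r^2\alpha^{r-2}\beta^2+\tau^{2-r}(r\beta)^r\le\E(\alpha+r\beta\omega)^r+\tau^{2-r}(r\beta)^r .
\]
Using this in each coordinate in turn, we get
\[
\|f\|_r^r\le r^{dr}\sum_A\tau^{(2-r)|A|}\,\E\Big(\sum_{T\supseteq A}f_T\prod_{v\in T\sm A}\omega_v\Big)^r,
\]
with independent signs $\omega_v$. Bonami's inequality \cite[Theorem~9.21]{OD} bounds the last expectation by $r^{dr/2}\|D_Af\|_2^r$, which proves \eqref{hyper}.

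Call a nonnegative measure $Q$ on the subsets of a finite set \emph{admissible} if $Q\le e^h\mu_y$ and $Q(\{z:z\supseteq T\})\le s^{|T|}$ for all $T$, including $T=\emptyset$. Let $\widehat Q(T)=\int\chi_T\,dQ$ and $W_d(Q)=\sum_{|T|=d}\widehat Q(T)^2$. With $R=s/y\ge1$ and $M=36r^3$, we claim that
\begin{equation}\label{level}
W_d(Q)\le(MR)^d\qquad\text{for every admissible }Q.
\end{equation}
We use induction on $d$, the case $d=0$ being clear. Let $f=\sum_{|T|=d}\widehat Q(T)\chi_T$ and $W=W_d(Q)=\|f\|_2^2$. Suppose that $W>(MR)^d$, and put $G=W/M^{d/2}$. Then $G>M^{d/2}R^d$ and $G^2>W$.

Let $1\le|A|=b\le d$. For $A'\sub A$, restrict $Q$ to the sets containing $A'$, project away the coordinates in $A$, and divide by $s^{|A'|}$. The resulting measure is admissible. Expand
\[
\chi_A=\tau^{-b}\sum_{A'\sub A}(-y)^{b-|A'|}\one_{A'\sub z}.
\]
The triangle inequality and the inductive hypothesis then give $\|D_Af\|_2\le\tau^{-b}(y+s)^b(MR)^{(d-b)/2}$. Since $\tau^2\ge y/2$,
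\[
\tau^{-b}\|D_Af\|_2\le(4R)^b(MR)^{(d-b)/2}\le M^{d/2}R^d<G.
\]
The bound $\tau^{-|A|}\|D_Af\|_2\le G$ also holds for $A=\emptyset$, and $\sum_A\|D_Af\|_2^2=2^dW\le2^dG^2$. So \eqref{hyper} gives $\|f\|_r\le(2r^{3/2})^dG=3^{-d}W$. But then
\[
W=\int f\,dQ\le\Big(\int f^r\,dQ\Big)^{1/r}\le e^{h/r}\|f\|_r\le e\,3^{-d}W<W,
\]
a contradiction. This proves \eqref{level}.

Now let $Q$ be the law of $Z$, which is admissible. We have
\[
\E[\one_{v\in Z'}-t\mid Z]=\frac{1-t}{1-y}\,(\one_{v\in Z}-y).
\]
So in the orthonormal basis for $\mu_t$, the coefficient at $T$ of the density of $Z'$ has square at most $(y/t)^{|T|}\widehat Q(T)^2$. By \eqref{level} and $M\le288h^3$, the $\chi^2$-divergence of $Z'$ from $\mu_t$ is at most $\sum_{d\ge1}(Ms/t)^d\le0.03$. The total variation distance is therefore at most $\frac12\sqrt{0.03}<1/10$.
\end{proof}

\end{document}
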